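\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\Eo}{\mathsf E_0}
\newcommand{\om}{\omega}
\newcommand{\omi}{\omega_1}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\da}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sq}{\subseteq}
\newcommand{\res}{{\restriction}}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\zfm}{\mathbf{ZFC}^-}
\newcommand{\ip}[1]{\varPi^1_{#1}}
\newcommand{\is}[1]{\varSigma^1_{#1}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\prt}{par}

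\begin{document}

\title{Definable $\Eo$ classes without definable elements\\
over general ground models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that some uncountable ordinal is $\Sigma_2$ definable in $\rL$, as
happens for instance if $\omi=\omi^\rL$. Then the universe $\rV$ has a generic
extension $\rV[x]$ by a real, with the same $\omi$, where $[x]_{\Eo}$ is
lightface $\ip2$ and none of its elements is definable from parameters in
$\rV$. If $\rV$ is set-generic over $\rL$, the hypothesis is also necessary.
A lightface $\ip3$ class of this kind can be forced whenever $0^\#$ does not
exist.
\end{abstract}

\section{Introduction}

A definable set of reals can be countable and non-empty and still have no OD
(ordinal-definable) element. Kanovei and Lyubetsky \cite{kl} found a generic
extension $\rL[x]$ of $\rL$ where this happens to a lightface $\ip2$ set which
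is a single $\Eo$ class.\footnote{Two reals in $2^\om$ are $\Eo$-equivalent
when they differ in finitely many digits.} By the basis theorem for $\is2$
sets, the complexity cannot be lowered.

Subsequent work produced a Groszek--Laver pair of $\Eo$ classes \cite{gkl},
and, for each $n\ge3$, a $\ip n$ class without OD elements in a model where
all countable $\is n$ sets are constructible \cite{kln}. See
\cite{chen,klg} for recent applications of the method. All these constructions
use variants of Jensen's forcing \cite{jen} and start from $\rL$. This leaves
the following question.
\begin{quotation}\noindent
\emph{Over which ground models can one force a lightface $\ip2$ $\Eo$ class
with no OD elements?}
\end{quotation}
The difficulty is that a lightface formula cannot mention the ground model.
That model may already contain many generic reals for the forcing of
\cite{kl}. It may also have destroyed the constructible Suslin trees and
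stationary sets that one would like to use for coding.

Below, \emph{generic} always means set-generic. Our answer involves the
hypothesis
\begin{itemize}
\item[$(*)$] some ordinal $\ge\omi^\rV$ is definable in $\rL$ by a
parameter-free $\Sigma_2$ formula.
\end{itemize}
This is only a bound on $\omi^\rV$. It holds if $\omi$ is $\omi^\rL$, or
$\om_2^\rL$, or is at most the least weakly compact cardinal of $\rL$. It
implies that $0^\#$ does not exist.

\begin{theorem}\label{mt}
Assume that $0^\#$ does not exist. There is a generic extension $\rV[x]$ by a
real $x\in2^\om$, with the same $\omi$, in which
\begin{enumerate}
\item[\rm(i)] no element of $[x]_{\Eo}$ is definable from parameters in $\rV$,
so that none is OD;
\item[\rm(ii)] $[x]_{\Eo}$ is lightface $\ip3$, and it is lightface $\ip2$ if
$(*)$ holds in $\rV$.
\end{enumerate}
\end{theorem}

The theorem of \cite{kl} is the case $\rV=\rL$. The bound $(*)$ is exact:

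\begin{theorem}\label{mt2}
If $\rV$ is a generic extension of $\rL$, then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $(*)$;
\item[\rm(b)] some generic extension of $\rV$ has a $\ip2$ $\Eo$ class with no
OD elements;
\item[\rm(c)] some generic extension of $\rV$ has a countable $\is3$ set with a
non-constructible element;
\item[\rm(d)] some parameter-free $\is3$ sentence is false in $\rV$ and true in
a generic extension of $\rV$.
\end{enumerate}
\end{theorem}

Thus, over a generic extension of $\rL$, the least $n$ for which a $\ip n$
class without OD elements can be forced is $2$ if $(*)$ holds and $3$
otherwise. If a real parameter is allowed, there is an exact answer for all
ground models.

\begin{theorem}\label{mt3}
Some generic extension of $\rV$ contains a real $p$ and a $\ip2(p)$ $\Eo$
class with no $\mathrm{OD}(p)$ elements if and only if some set of ordinals in
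$\rV$ has no sharp.
\end{theorem}

The proof of Theorem~\ref{mt} does not use perfect trees. In
Sections~\ref{osc}--\ref{pin} we pass to an extension where a real $b$ with
$\omi^{\rL[b]}=\omi$, and a partition of $\omi$ into infinitely many
stationary sets, have a parameter-free description which survives all further
$\omi$-preserving forcing. In Section~\ref{for} a forcing with finite
conditions adds a real $t$, a family of $\aleph_1$ sets which determines $t$
exactly up to $\Eo$, and a definable real which codes this family.

Several ingredients are borrowed. Coding by the oscillation of three sets, and
the use of an open game for this purpose, come from Veli\v ckovi\'c \cite{v},
Veli\v ckovi\'c--Woodin \cite{vw} and Caicedo--Veli\v ckovi\'c \cite{cv}; see
\cite{cf} for a lightface application. The coding of \cite{cv} needs a ladder
system on $\omi$ as a parameter, which we have to avoid. Section~\ref{resh} is
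a known type of argument, combining reshaping as in Schindler \cite{sch} and
Friedman \cite{fr} with David's trick \cite{dav}. Almost disjoint coding and
self-coding singletons are due to Jensen and Solovay \cite{js}, and clubs were
added with finite conditions by Baumgartner and by Abraham and Shelah
\cite{as}. For new $\is3$ facts obtained by \emph{class} forcing over models
without $0^\#$, see \cite{fr2}.

\begin{remark}
We do not claim that $x$ is minimal over $\rV$, as the real of \cite{kln} is
over $\rL$. Our forcing may collapse cardinals above $\omi$, although this can
often be avoided (Remark~\ref{card}). We leave open whether (d) implies (b)
for ground models which are not generic over $\rL$.
\end{remark}

\section{Preliminaries}\label{pre}

A generic extension is \emph{mild} if it preserves $\omi$. The theory $\zfm$
is $\mathbf{ZFC}$, with Collection, without Power Set. We identify $2^\om$
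with $\mathcal P(\om)$ and write $\oplus$ for the interleaving of two or three
reals. For $e\in2^\om$ and $m<\om$ let $d(e,m)\sq\om$ be the set of numerical
codes of the pairs $\langle m,e\res j\rangle$, $j<\om$. These sets are
infinite and pairwise almost disjoint.

A \emph{filtration} of an ordinal $\gamma$ of cardinality $\aleph_1$ is a
continuous increasing sequence $\langle N_\al\rangle_{\al<\omi}$ of countably
infinite sets with union $\gamma$. Two filtrations of $\gamma$ agree on a
club. We use two standard results; see \cite{jech}.

\begin{prop}[consequences of Jensen's covering theorem]\label{cov}
If $0^\#$ does not exist, then it exists in no generic extension, and
\begin{enumerate}
\item[\rm(i)] $\cf\da=\om$ implies $\cf^\rL\da<\om_2$;
\item[\rm(ii)] $2^\mu=\mu^+=(\mu^+)^\rL$ for every singular strong limit
cardinal $\mu$.\qed
\end{enumerate}
\end{prop}

\begin{prop}[shooting a club]\label{sh}
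Let $\gamma\ge\omi$ and let $\cS\sq[\gamma]^\om$ be stationary. Force with
continuous increasing sequences in $\cS$ of countable successor length. This
adds no countable sequences of ordinals, and it adds a filtration
$\langle N_\al\rangle_{\al<\omi}$ of $\gamma$ by members of $\cS$. If
$\cS'\sq\cS$ is stationary in the ground model, then $\{\al:N_\al\in\cS'\}$ is
stationary in the extension.\qed
\end{prop}

For a sentence $\varphi$, let $\la_\varphi$ be the least $\rL$-cardinal
$\la>\om$ with $\rL_\la\models\varphi$, if there is one.

\begin{lemma}\label{star}
$(*)$ holds iff $\la_\varphi$ exists and is $\ge\omi$ for some $\varphi$.
\end{lemma}
\begin{proof}
Each $\la_\varphi$ is $\Pi_1$ definable in $\rL$, because $\rL_\la$ is correct
about the $\rL$-cardinals below an $\rL$-cardinal $\la$. Conversely, let
$\exists v\,\pi(v,\xi)$ define an ordinal $\xi_0\ge\omi$ in $\rL$, where $\pi$
is $\Pi_1$, and let $\varphi$ be $\exists\xi\,\exists v\,\pi(v,\xi)$. We have
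$\rL_\la\prec_{\Sigma_1}\rL$ for all $\rL$-cardinals $\la>\om$. Hence
$\la_\varphi$ exists and exceeds $\xi_0$.
\end{proof}

\section{Coding reals by countable sets of ordinals}\label{osc}

Call $w\in3^\om$ a \emph{word} if $w(m)\ne w(m+1)$ for all $m$. Define
$r_w\in\om^\om$ as follows: $r_w(k)$ is the least $n$ such that the string
$2(01)^j2$ with $j=2^k3^n$ occurs infinitely often in $w$, and $r_w(k)=0$ if
there is no such $n$. Deleting an initial segment of $w$ does not change
$r_w$. Every $r\in\om^\om$ equals $r_w$ for a word $w$ in which each of
$0,1,2$ occurs infinitely often. Indeed, concatenate the strings $2(01)^j$ for
$j=2^k3^{r(k)}$, $k<\om$, using each of them infinitely often.

\begin{definition}\label{h}
A \emph{frame} is a triple $\ka=\langle\ka_0,\ka_1,\ka_2\rangle$ of ordinals
with $\omi\le\ka_0<\ka_1<\ka_2$. Fix a frame. For limit $\da<\ka_2$, consider
the cofinal subsets of $\da$ which belong to $\rL_{\ka_2}$, and let $C_\da$ be
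the $<_\rL$-least among those of least order type.

Let $N\in[\ka_2]^\om$ and $\da_i=\sup(N\cap\ka_i)$. Suppose that for each
$i<3$ the set $N\cap\ka_i$ is non-empty and has no maximum, and $\da_i<\ka_i$.
Put
\[
X_i=\{\otp(C_{\da_i}\cap\xi):\xi\in N\cap\ka_i\}.
\]
A word $w$ is a \emph{pattern} of $N$ if some final segment of
$X_0\cup X_1\cup X_2$ is a union of non-empty blocks $B_0<B_1<\cdots$, where
$B_m$ is included in $X_{w(m)}$ and is disjoint from the other two sets $X_i$.

The blocks are the maximal convex pieces of that final segment lying in a
single $X_i$. So any two patterns of $N$ coincide after initial segments are
deleted. We put $h_\ka(N)=r_w$ if $N$ has a pattern $w$. In all other cases
$h_\ka(N)$ is the zero sequence.
\end{definition}

The value $h_\ka(N)$ is computed correctly in any transitive model of $\zfm$
containing $\ka$ and $N$, and it is not changed by forcing.

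\begin{theorem}\label{code}
Assume that $0^\#$ does not exist. There are frames $\ka$, consisting of
arbitrarily large regular cardinals, such that the set
$\{N\in[\ka_2]^\om:h_\ka(N)=r\}$ is stationary for every $r\in\om^\om$.
\end{theorem}

By Proposition~\ref{cov}(i), for each regular $\gamma>\om_2$ there is
$\nu<\om_2$ such that
\[
E^\nu_\gamma=\{\da<\gamma:\cf\da=\om\ \land\ \cf^\rL\da=\nu\}
\]
is stationary. One $\nu$ serves a proper class of $\gamma$. Fix this $\nu$,
and choose $\ka_0,\ka_1,\ka_2$ in that class with $\ka_0^+<\ka_1$ and
$\ka_1^+<\ka_2$. Note that $\cf\nu=\om$. Given $r$ and
$F:[\ka_2]^{<\om}\to\ka_2$, we must find an $F$-closed $N\in[\ka_2]^\om$ with
$h_\ka(N)=r$.

Consider the following game. Player II opens by naming, for each $i<3$, an
ordinal below $\ka_i$, called the current \emph{$i$-bound}. In round $m<\om$,
Player I calls some $i<3$ and some $\rho_m<\ka_i$. Let $\eta$ be the current
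$i$-bound. Player II answers with ordinals $\xi_m,\eta_m$ such that
\[
\max\{\eta,\rho_m\}\le\xi_m<\eta_m<\ka_i .
\]
The interval $[\eta,\xi_m)$ is declared a \emph{gap}, and $\eta_m$ becomes the
current $i$-bound. Player II wins if the $F$-closure of $\{\xi_m:m<\om\}$
meets no gap.

\begin{lemma}\label{game}
Player II has a winning strategy.
\end{lemma}
\begin{proof}
The game is open for I, hence determined. So it suffices to defeat a given
strategy $\tau$ of I. Put $\mu_0=\om$, $\mu_1=\ka_0$, $\mu_2=\ka_1$. We define
ordinals $\xi^i_n,\eta^i_n<\ka_i$ ($n<\om$) for $i=2,1,0$, in this order.

Let $Y_i=\{\xi^j_n,\eta^j_n:j>i,\ n<\om\}$. Club many $\zeta<\ka_i$ have the
following property: whenever all moves of II so far lie in $\zeta\cup Y_i$ and
$\tau$ calls $i$ and $\rho$, we have $\rho<\zeta$. Since $\mu_i^+<\ka_i$, we
can choose such ordinals $\xi^i_0<\xi^i_1<\cdots$ of cofinality $\mu_i^+$. Let
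$Z_i$ be the $F$-closure of $\mu_i\cup\{\xi^j_n:j\ge i,\ n<\om\}$, and put
\[
\eta^i_n=\sup\{\zeta+1:\zeta\in Z_i\cap\xi^i_n\}.
\]
As $|Z_i|=\mu_i$ and $\xi^i_n\in Z_i$, we have
$\eta^i_n<\xi^i_n<\eta^i_{n+1}$.

Let II open with the bounds $\eta^i_0$, and answer the $n$th call of $i$
($n=0,1,\dots$) with $\xi^i_n,\eta^i_{n+1}$. All her earlier moves lie in
$\xi^i_n\cup Y_i$, so this answer is legal against $\tau$. The resulting gap
$[\eta^i_n,\xi^i_n)$ misses $Z_i$. But $Z_i$ is $F$-closed and contains all
the ordinals $\xi^j_m$, since those with $j<i$ are below $\mu_i$. Thus II
wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{code}]
Fix a winning strategy for II. Take Skolem hulls in a large $H(\Theta)$, with
constants for $\ka$, $F$ and the strategy. For $i=2,1,0$ in turn, choose
$\da_i\in E^\nu_{\ka_i}$, greater than $\ka_j$ for $j<i$, such that the hull
of $\da_i\cup\bigcup_{j>i}A_j$ meets $\ka_i$ exactly in $\da_i$. Then choose a
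countable cofinal set $A_i\sq\da_i$. The hull $M$ of $A_0\cup A_1\cup A_2$ is
countable, and $M\cap\ka_i$ is a cofinal subset of $\da_i$ for each $i$. The
maps $\pi_i(\xi)=\otp(C_{\da_i}\cap\xi)$ are non-decreasing and send
$M\cap\ka_i$ cofinally into $\nu$.

Let $\nu_0<\nu_1<\cdots$ be cofinal in $\nu$. Let $w$ be a word with $r_w=r$
in which each letter occurs infinitely often. We play against the strategy as
follows. In round $m$, I calls $i=w(m)$ and an ordinal $\rho_m\in M\cap\ka_i$
such that $\pi_i(\rho_m)$ exceeds $\nu_m$ and exceeds the $\pi_j$-image of the
current $j$-bound for all $j<3$. By induction, all moves lie in $M$.

Let $N\sq M$ be the $F$-closure of $\{\xi_m:m<\om\}$. Then $N\cap\ka_i$ is
cofinal in $\da_i$. As $N$ meets no gap, each element of $N\cap\ka_i$ lies
below the initial $i$-bound or in an interval $[\xi_m,\eta_m)$ with $w(m)=i$.
The sets $B_m=\pi_{w(m)}[N\cap[\xi_m,\eta_m)]$ are non-empty. By the choice of
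the $\rho_m$, they satisfy $B_0<B_1<\cdots$ and lie above the images of the
three initial bounds. Therefore $w$ is a pattern of $N$, and $h_\ka(N)=r$.
\end{proof}

\section{Reals which compute $\omi$}\label{resh}

\begin{theorem}\label{theta}
Assume that $0^\#$ does not exist. There are a mild extension $\rV_0$ of $\rV$
and a parameter-free formula $\theta(b)$, $b\in2^\om$, such that
\begin{enumerate}
\item[\rm(i)] some real in $\rV_0$ satisfies $\theta$;
\item[\rm(ii)] in every mild extension of $\rV_0$, $\theta(b)$ implies
$\omi^{\rL[b]}=\omi$;
\item[\rm(iii)] if $(*)$ holds then $\theta$ is $\ip2$, and otherwise $\theta$
is the $\ip3$ formula ``$\omi^{\rL[b]}=\omi$''.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(*)$ holds, fix $\varphi$ with $\la=\la_\varphi\ge\omi$. Otherwise let
$\varphi$ be a tautology and $\la=\omi$. For a set $A$ of ordinals, let
$\Psi(A)$ say:
\begin{quote}
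the even part of $A$ codes, by G\"odel pairing, a wellordering whose type
$\la'$ is an $\rL$-cardinal $>\om$ with $\rL_{\la'}\models\varphi$.
\end{quote}

\emph{Step 1: a set $A\sq\omi$ with $\Psi(A)$ and
$H(\om_2)=\rL_{\om_2}[A]$.}
Let $\mu>\la$ be a strong limit cardinal of cofinality $\omi$. Collapse $\mu$
to $\omi$ with countable conditions; this forcing has size $\mu$. By
Proposition~\ref{cov}(ii), the extension satisfies CH and
$2^{\omi}=\om_2=(\mu^+)^\rL$. Choose $A_0\sq\omi$ coding all reals and a
wellordering of type $\mu$. Then $\rL[A_0]$ computes $\omi$ and $\om_2$
correctly. So it contains a sequence $\langle D_\zeta\rangle_{\zeta<\om_2}$ of
unbounded subsets of $\omi$ with bounded pairwise intersections. Choose
$B\sq\om_2$ with $H(\om_2)\sq\rL[B]$.

Now force with pairs $\langle s,J\rangle$, where $s\in2^{<\omi}$ and $J\sq B$
is countable. A stronger condition enlarges $s$ and $J$, and adds no new digit
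$1$ in $\bigcup_{\zeta\in J}D_\zeta$. This forcing is $\sigma$-closed and
$\om_2$-cc. It adds $A_1\sq\omi$ such that $\zeta\in B$ iff $A_1\cap D_\zeta$
is bounded. The model $\rL[A_0,A_1]$ contains $B$ and the generic filter. It
also contains all nice names for subsets of $\omi$, since they belong to the
previous $H(\om_2)$. Hence it contains all subsets of $\omi$. Let the odd part
of $A$ code $A_0$ and $A_1$, and let the even part code a wellordering of type
$\la$.

\emph{Step 2: a club.}
Let $S$ be the set of all infinite $\al<\omi$ for which there is a countable
$\beta>\al$ such that
\begin{equation}\label{e1}
\rL_\beta[A\cap\al]\models\zfm+\Psi(A\cap\al),\qquad
\al\text{ is countable in }\rL_{\beta+\om}[A\cap\al].
\end{equation}
We claim that $S$ is stationary. Let $N$ be the elementary submodel of
$\langle\rL_{\om_2}[A];\in,A\rangle$ formed by its definable elements, and let
$\al=N\cap\omi$. The transitive collapse $\rL_\beta[A\cap\al]$ of $N$ is
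pointwise definable, so \eqref{e1} holds and $\al\in S$. If some club missed
$S$, then the least such club in $\rL_{\om_2}[A]$ would belong to $N$, and so
would contain $\al$. This proves the claim. Add a club $C\sq S$ by
Proposition~\ref{sh}.

\emph{Step 3: a real.}
For $\xi<\omi$ choose $X_\xi\sq\om$ such that $0\in X_\xi$ iff $\xi\in A$,
while the rest of $X_\xi$ codes a wellordering of $\om$ of type
$\min(C\smallsetminus(\xi+1))$. Write
$X\res\al=\{\langle\xi,m\rangle:\xi<\al\land m\in X_\xi\}$. Observe that
\begin{equation}\label{e2}
\text{if }\om\le\al<\omi\text{ and }\al\notin C,\text{ then some }X_\xi,\
\xi<\al,\text{ codes an ordinal}>\al.
\end{equation}
By \eqref{e1} and \eqref{e2}, each $\al<\omi$ is countable in $\rL[X\res\al]$.
Let $e_\al$ be the least real of that model which codes a wellordering of
$\om$ of type $\om+\al$. The ccc almost disjoint forcing of \cite{js} adds
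$b\sq\om$ such that $m\in X_\al$ iff $b\cap d(e_\al,m)$ is finite. Let $\rV_0$
be the resulting model.

Any real $b'$ gives rise to the following \emph{decoding}. Suppose that
$X'\res\al$ is defined. If $\rL[X'\res\al]$ has a real coding a wellordering
of $\om$ of type $\om+\al$, take the least one, $e$, and put
$X'_\al=\{m:b'\cap d(e,m)\text{ is finite}\}$. Otherwise \emph{stop at $\al$}.
This recursion takes place in $\rL[b']$, so it stops at some
$\al\le\omi^{\rL[b']}$. For $b'=b$ it reproduces all the sets $X_\al$. Thus
$\omi^{\rL[b]}=\omi$, and we are done if $(*)$ fails.

\emph{Step 4: the formula.}
Assume $(*)$. Let $\theta(b')$ be the $\ip2$ formula which says that every
countable transitive model of $\zfm$ containing $b'$ satisfies
\begin{equation}\label{e3}
\text{if the decoding of $b'$ stops at $\al$, then }
\Psi(\{\xi<\al:0\in X'_\xi\}).
\end{equation}

To verify $\theta(b)$, suppose that the decoding of $b$ stops at $\al$ in such
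a model $M$. Below $\al$ it agrees with the true decoding. The ordinal $\al$
is uncountable in $\rL[X\res\al]^M$, so $\al\in C$ by \eqref{e2}. Take $\beta$
as in \eqref{e1}. The height of $M$ is at most $\beta$, since otherwise
$\rL[X\res\al]^M$ would include $\rL_{\beta+\om}[A\cap\al]$. The order type
coded by $A\cap\al$ belongs to $M$. It is a cardinal in $\rL_\beta$, hence
also in $\rL^M$. Therefore $M\models\Psi(A\cap\al)$.

Finally, suppose that $\theta(b')$ holds in a mild extension. By the
L\"owenheim--Skolem theorem, \eqref{e3} holds in its $H(\om_2)$, which is
correct about the decoding and about $\rL$-cardinals. So the ordinal
$\al\le\omi^{\rL[b']}$ at which the decoding stops has a subset coding an
ordinal $\ge\la_\varphi\ge\omi$. Thus $\al$ is uncountable, and (ii) follows.
\end{proof}

\section{Singling out a real and a partition}\label{pin}

Fix $\rV_0$ and $\theta$ as in Theorem~\ref{theta}. A transitive model of
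$\zfm$ is \emph{suitable} if its least uncountable ordinal exists and is the
true $\omi$. The formula $\theta$ is absolute for suitable models and for mild
extensions. In the $\ip2$ case this is Shoenfield's theorem. In the other case
it holds because $\theta(b)$ depends only on $\rL_{\omi}[b]$.

\begin{theorem}\label{anchor}
There are a mild extension $\rV_2$ of $\rV_0$, of the form $\rV[Z]$ with
$Z\sq\omi$, a real $b$ and a map $c:\omi\to\om$ in $\rV_2$, and a
parameter-free formula $\Phi$, such that
\begin{enumerate}
\item[\rm(i)] in $\rV_2$, $\theta(b)$ holds and all the sets $S_n=c^{-1}(n)$,
$n<\om$, are stationary;
\item[\rm(ii)] in $\rV_2$, $H(\om_2)\models\Phi(b,c)$;
\item[\rm(iii)] in any mild extension of $\rV_2$, if a suitable model
satisfies $\Phi(b',c')$, then $b'=b$ and $c'$ agrees with $c$ on a club.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: the real.}
Wellorder the frames by comparing first $\ka_2$, then $\ka_1$, then $\ka_0$.
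By Theorem~\ref{code}, in $\rV_0$ there is a least frame $\ka^*$ such that
$\{N:h_{\ka^*}(N)=b\}$ is stationary for some $b$ satisfying $\theta$. Fix
such a $b$ and shoot a club through this set. Call the extension $\rV_1$. Let
$\Phi_1(b')$ say that $\theta(b')$ holds and there is a frame $\ka$ such that
\begin{enumerate}
\item[(a)] $h_\ka$ has the constant value $b'$ on some filtration of $\ka_2$;
\item[(b)] for each frame $\ka'$ preceding $\ka$, there is a filtration of
$\ka'_2$ on which $h_{\ka'}$ takes no value satisfying $\theta$ twice.
\end{enumerate}

We claim that $\ka^*$ witnesses $\Phi_1(b)$ in $\rV_1$. Only (b) needs proof.
Let $\ka'$ precede $\ka^*$. Then $\ka'_2$ has a filtration
$\langle N_\al\rangle_{\al<\omi}$; put $r_\al=h_{\ka'}(N_\al)$. If
$\theta(r_\al)$ holds, then $\{N:h_{\ka'}(N)=r_\al\}$ is non-stationary in
$\rV_0$ by the choice of $\ka^*$. No countable sets of ordinals were added, so
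it is non-stationary in $\rV_1$. Hence there is a club $D_\al$ of ordinals
$\beta$ with $r_\beta\ne r_\al$. For the other $\al$ put $D_\al=\omi$. The
restriction of the filtration to the diagonal intersection of the sets $D_\al$
is as required.

These witnesses persist in every mild extension of $\rV_1$. Suppose that, in
such an extension, a suitable model satisfies $\Phi_1(b')$ with a frame $\ka$.
Then $\theta(b')$, (a) and (b) are really true. If $\ka\ne\ka^*$, then (a) for
the earlier of the two frames contradicts (b) for the later one, since two
filtrations agree on a club. So $\ka=\ka^*$, and then $b'=b$ by (a).

\emph{Step 2: the partition.}
We argue in $\rV_1$, where $\omi^{\rL[b]}=\omi$. For infinite $\al<\omi$, let
$\beta(\al)<\omi$ be least such that $\rL_{\beta(\al)}[b]$ contains a map from
$\om$ onto $\al$. Let $g_\al$ be the $<_{\rL[b]}$-least map from $\om$ onto
the set of triples of ordinals below $\beta(\al)$. Given a frame $\ka$, say
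that $N\in[\ka_2]^\om$ \emph{has index $k$} if $N\cap\omi$ is an infinite
ordinal $\al$ and
\[
g_\al(k)=\langle\otp(N\cap\ka_0),\ \otp(N\cap\ka_1),\ \otp(N\cap\ka_2)\rangle.
\]
This notion is absolute for suitable models containing $b$, $\ka$ and $N$.

Fix a frame $\ka$ given by Theorem~\ref{code} in $\rV_1$, with $\ka_0$ above
the size in $\rV$ of the forcing which leads from $\rV$ to $\rV_1$. Let
$\cS_k$ be the set of all $N\in[\ka_2]^\om$ which have index $k$. If
$b\in M\prec\rL_{\ka_2}[b]$ is countable, then $\al=M\cap\omi$ is uncountable
in the transitive collapse of $M$, so $\otp(M\cap\ka_2)<\beta(\al)$. Therefore
$\bigcup_k\cS_k$ contains a club.

We claim that there is $k$ such that all the sets
\[
\cS_{kn}=\{N\in\cS_k:h_\ka(N)(k)=n\},\qquad n<\om,
\]
are stationary. Otherwise choose $r\in\om^\om$ such that $\cS_{k\,r(k)}$ is
non-stationary for every $k$. On a club, the stationary set
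$\{N:h_\ka(N)=r\}$ is covered by these countably many sets, which is
impossible.

Fix such a $k$. Add a filtration $\langle N_\al\rangle_{\al<\omi}$ of $\ka_2$
by members of $\cS_k$, as in Proposition~\ref{sh}, and call the extension
$\rV_2$. Put $c(\al)=h_\ka(N_\al)(k)$. Then (i) holds. All the generic objects
added so far are coded over $\rV$ by a subset of $\ka_2$, and $\ka_2$ now has
cardinality $\aleph_1$. So $\rV_2=\rV[Z]$ for some $Z\sq\omi$.

Let $\Phi(b',c')$ say that $\Phi_1(b')$ holds, and that there are a frame
$\ka'$ and a filtration $\langle N'_\al\rangle_{\al<\omi}$ of $\ka'_2$ such
that each $N'_\al$ has index $k$ with respect to $\ka'$ and $b'$, and
$c'=\langle h_{\ka'}(N'_\al)(k)\rangle_{\al<\omi}$. The natural number $k$ is
written into the formula. Clearly (ii) holds.

Under the hypothesis of (iii), we have $b'=b$ by Step 1. Let $\ka'$ and
$\langle N'_\al\rangle$ be the witnesses, and let
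$\gamma=\min\{\ka_2,\ka'_2\}$. For club many $\al$ we have
$N_\al\cap\gamma=N'_\al\cap\gamma$. For these $\al$ the two sets have the same
intersection with $\omi$ and both have index $k$, so that
\[
\otp(N_\al\cap\ka_i)=\otp(N'_\al\cap\ka'_i)\qquad(i<3).
\]
If $\ka'_i<\ka_i$, then $\ka'_i\in N_\al$ for all large $\al$. Then
$N'_\al\cap\ka'_i$ is a proper initial segment of $N_\al\cap\ka_i$, a
contradiction. The case $\ka_i<\ka'_i$ is symmetric. Thus $\ka'=\ka$, and on a
club we have $N'_\al=N_\al$ and hence $c'(\al)=c(\al)$.
\end{proof}

We next express the existence of a suitable model of $\Phi$ in terms of a
sequence of reals. A \emph{code} of a hereditarily countable set $u$ is a real
coding a relation isomorphic to $\in$ on the transitive closure of $\{u\}$.

\begin{definition}\label{chain}
Let $b'\in2^\om$ and $\gamma\le\omi$. A sequence
$\langle z_\xi\rangle_{\xi<\gamma}$ in $2^\om$ is a \emph{$b'$-chain} if each
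$z_\xi$ codes a triple
$\langle M_\xi,c_\xi,\langle j_{\eta\xi}\rangle_{\eta<\xi}\rangle$, where
\begin{itemize}
\item[$-$] $M_\xi$ is a countable transitive model of $\zfm$ containing $b'$
and $c_\xi$, and $\omi^{M_\xi}$ exists and exceeds $\xi$;
\item[$-$] $c_\xi:\omi^{M_\xi}\to\om$ and $M_\xi\models\Phi(b',c_\xi)$;
\item[$-$] the maps $j_{\eta\xi}:M_\eta\to M_\xi$ are commuting elementary
embeddings with $j_{\eta\xi}(c_\eta)=c_\xi$.
\end{itemize}
The \emph{colour} of $\xi$ in this chain is $c_\xi(\xi)$.
\end{definition}

\begin{lemma}\label{ch}
{\rm(i)} In $\rV_2$ there is a $b$-chain
$\vec z=\langle z_\xi\rangle_{\xi<\omi}$ whose colouring is $c$ and such that
$\rV_2=\rV[\vec z\,]$.

{\rm(ii)} In any mild extension of $\rV_2$, if a $b'$-chain has length $\omi$,
then $b'=b$ and the colouring of the chain agrees with $c$ on a club.
\end{lemma}
\begin{proof}
(i) Take an increasing sequence of countable $H_\xi\prec H(\om_2)$ with
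$b,c,Z,\xi\in H_\xi$. Code their transitive collapses, the images of $c$, and
the induced embeddings. The transitive direct limit contains $Z$.

(ii) The direct limit of the chain is wellfounded, because any countably many
of its elements come from a single $M_\xi$. Let $M$ be its transitive
collapse, and let $c'$ be the common image of the maps $c_\xi$. The embedding
of $M_\xi$ into $M$ fixes reals and all ordinals below $\omi^{M_\xi}$. So $M$
is suitable, $M\models\Phi(b',c')$, and $c'(\xi)=c_\xi(\xi)$ for all $\xi$.
Apply Theorem~\ref{anchor}(iii).
\end{proof}

\section{The forcing}\label{for}

\textbf{The ground model of this section is $\rV_2$.} Fix $\vec z$ as in
Lemma~\ref{ch}(i), and a code $v_\eta\in2^\om$ of each ordinal $\eta<\omi$.
For any real $b'$ and $\xi<\omi^{\rL[b']}$, put $d^{b'}_{\xi m}=d(e,m)$, where
$e$ is the $\xi$th element of $2^\om$ in the canonical wellordering of
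$\rL[b']$. Let $\prt\xi\in\{0,1\}$ be the parity of an ordinal $\xi$.

For $a\in2^\om$ put
\[
K(a)=\{2m+1+a(m):m<\om\}.
\]
Then $K(a')\sq K(a)$ implies $a'=a$. A number is \emph{safe} for a string
$s\in2^l$ if it is $0$ or equals $2m+2-s(m)$ for some $m<l$. Thus
$n\notin K(a)$ iff $n$ is safe for some initial segment of $a$.

We shall add reals $a$, $t$, $p_\xi$ ($\xi<\omi$) and a map $f:\omi\to\omi$.
The closure points of $f$ will avoid $S_n$ for all $n\in K(a)$. The real $a$
will code $\vec z$, $f$ and the sets $p_\xi$, and these sets will determine
$[t]_{\Eo}$.

\begin{definition}\label{Q}
A condition $q\in\dQ$ consists of
\begin{itemize}
\item[$-$] a number $l^q$ and strings $s^q,t^q\in2^{l^q}$;
\item[$-$] a finite set $|q|\sq\omi$ and maps $u^q:|q|\to2^{l^q}$ and
$f^q:|q|\to\omi$;
\item[$-$] a finite set $C^q$ of countable limit ordinals such that, for each
$\da\in C^q$, the number $c(\da)$ is safe for $s^q$ and
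$f^q[\,|q|\cap\da\,]\sq\da$.
\end{itemize}
For $\xi\in|q|$ let
$y^q_\xi=(z_\xi\oplus v_{f^q(\xi)}\oplus p)\res l^q$, where $p$ is any real
extending $u^q(\xi)$. The choice of $p$ does not matter.

We put $r\le q$ ($r$ is stronger) if $s^q\sq s^r$, $t^q\sq t^r$,
$f^q\sq f^r$, $C^q\sq C^r$, $u^q(\xi)\sq u^r(\xi)$ for all $\xi\in|q|$, and
the following hold whenever $\xi\in|q|$ and $l^q\le n<l^r$:
\begin{enumerate}
\item[(Q1)] if $u^r(\xi)(n)=1$, then $t^r(n)=\prt\xi$;
\item[(Q2)] if $m<l^q$, $y^q_\xi(m)=1$ and $n\in d^b_{\xi m}$, then
$s^r(n)=0$.
\end{enumerate}
\end{definition}

This is a partial order of size $\aleph_1$. Any condition can be strengthened
by padding all its strings with zeros, or by adding a new $\xi$ to $|q|$ with
the value $f(\xi)=0$. So a generic filter $G\sq\dQ$ yields reals and a total
map
\[
a=\bigcup_{q\in G}s^q,\qquad t=\bigcup_{q\in G}t^q,\qquad
p_\xi=\bigcup_{q\in G,\ \xi\in|q|}u^q(\xi),\qquad f=\bigcup_{q\in G}f^q.
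\]
Put $y_\xi=z_\xi\oplus v_{f(\xi)}\oplus p_\xi$. In this section $M$ denotes a
countable elementary submodel of a large $H(\Theta)$ containing $\dQ$.

\begin{lemma}\label{am}
Let $\da=M\cap\omi$, $D\in M$, $D\sq\dQ$, $r\in D$, and $\da\in C^r$. There is
$\bar r\in D\cap M$ which is compatible with $r$, and also with every
condition obtained from $r$ by changing some of the strings $u^r(\xi)$,
$\xi\ge\da$.
\end{lemma}
\begin{proof}
Since $\da\in C^r$, the finite sets $u^r\res\da$, $f^r\res\da$ and
$C^r\cap\da$ belong to $M$. By elementarity there is $\bar r\in D\cap M$ with
$s^{\bar r}=s^r$, $t^{\bar r}=t^r$, $u^r\res\da\sq u^{\bar r}$,
$f^r\res\da\sq f^{\bar r}$ and $C^r\cap\da\sq C^{\bar r}$.

Let $r^*$ be $r$ or a modification of $r$ as in the statement. Form the
componentwise union of $r^*$ and $\bar r$. The maps agree on the common domain
$|r|\cap\da$. Ordinals in $C^{\bar r}$ are closed under
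$f^r\cup f^{\bar r}$ because $f^r\res\da\sq f^{\bar r}$. Ordinals in
$C^r\smallsetminus\da$ are closed because the values of $f^{\bar r}$ are below
$\da$. So the union is a condition. It extends both $r^*$ and $\bar r$, since
(Q1) and (Q2) are vacuous for conditions of equal length.
\end{proof}

\begin{lemma}\label{pres}
$\dQ$ preserves $\omi$. If $n\notin K(a)$, then $S_n$ is stationary in
$\rV_2[G]$.
\end{lemma}
\begin{proof}
Let $n$ be safe for $s^q$. Choose $M$ containing $q$ and any given name, with
$\da=M\cap\omi\in S_n$. Adding $\da$ to $C^q$ gives a condition $q^\da\le q$.
By Lemma~\ref{am}, $D\cap M$ is pre-dense below $q^\da$ for every dense
$D\in M$. Hence $q^\da$ forces that $M[G]$ and $M$ contain the same ordinals.

The number $0$ is always safe, so every map $\om\to\omi^{\rV_2}$ in the
extension is bounded. Moreover, $q^\da$ forces $\da$ to belong to every club
which has a name in $M$. So $q$ forces that $S_n$ is stationary.
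\end{proof}

\begin{lemma}\label{dec}
The following hold in $\rV_2[G]$.
\begin{enumerate}
\item[\rm(i)] $y_\xi(m)=1$ iff $a\cap d^b_{\xi m}$ is finite.
\item[\rm(ii)] If a limit ordinal $\da<\omi$ is closed under $f$, then
$\da\in C^q$ for some $q\in G$, and hence $c(\da)\notin K(a)$.
\item[\rm(iii)] $\rV_2[G]=\rV[t,a,b]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\xi\in|q|$ and $m<l^q$. If $y^q_\xi(m)=1$, then $q$ forces
$a\cap d^b_{\xi m}\sq l^q$ by (Q2). If $y^q_\xi(m)=0$, then by almost
disjointness there are arbitrarily large $n\in d^b_{\xi m}$ outside the
finitely many sets which (Q2) mentions for $q$. Extend $q$ to length $n+1$ by
$s(n)=1$, all other new digits being zero. By density, $a\cap d^b_{\xi m}$ is
forced to be infinite.

(ii) Suppose that $\da\notin C^q$. Pick $\eta\in\da\smallsetminus|q|$ above
all elements of $C^q\cap\da$, and add it to $|q|$ with $f(\eta)=\da$. The
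result is a condition which forces that $\da$ is not closed under $f$. The
claim follows by density.

(iii) By (i), the sequence of the reals $y_\xi$ belongs to $\rL[a,b]$. So
$\rV[t,a,b]$ contains $\vec z$, $f$ and $\langle p_\xi\rangle_{\xi<\omi}$, and
it includes $\rV_2$. In this model let $G'$ be the set of all $q\in\dQ$ such
that
\begin{itemize}
\item[$-$] $s^q\sq a$, $t^q\sq t$, $f^q\sq f$, and $u^q(\xi)\sq p_\xi$ for
$\xi\in|q|$;
\item[$-$] every $\da\in C^q$ is closed under $f$;
\item[$-$] (Q1) and (Q2) hold for all $\xi\in|q|$ and $n\ge l^q$, with
$a,t,p_\xi$ in place of $s^r,t^r,u^r(\xi)$.
\end{itemize}
Clearly $G\sq G'$. If $q\in G'$, then by (ii) there is $r\in G$ with
$l^q\le l^r$, $|q|\sq|r|$ and $C^q\sq C^r$. Then $r\le q$, so $q\in G$.
\end{proof}

\begin{lemma}\label{only}
A real $t'\in2^\om\cap\rV_2[G]$ belongs to $[t]_{\Eo}$ iff, for every
$\xi<\omi$, we have $t'(n)=\prt\xi$ for all but finitely many $n\in p_\xi$.
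\end{lemma}
\begin{proof}
The forward implication follows from (Q1). Suppose that
$t'\notin[t]_{\Eo}$. Then $\{n:t(n)=i\ne t'(n)\}$ is infinite for some $i<2$.
So it suffices to show that every infinite set $Y\sq t^{-1}(i)$ in $\rV_2[G]$
has infinite intersection with some $p_\xi$ such that $\prt\xi=i$.

Let $q$ force that $\dot Y$ is such a set. Choose $M$ containing $q$ and
$\dot Y$, with $\da=M\cap\omi\in S_0$. Let $q^\da$ be as in the proof of
Lemma~\ref{pres}, and put $\xi=\da+i$. We show that $q^\da$ forces
$\dot Y\cap p_\xi$ to be infinite.

Let $q'\le q^\da$. We may assume that $\xi\in|q'|$ and that $l^{q'}$ is as
large as we wish. Find $r\le q'$ and $n$ such that $l^{q'}\le n<l^r$ and $r$
forces $n\in\dot Y$. Then $t^r(n)=i=\prt\xi$. Obtain $r^*$ from $r$ by setting
the $n$th digit of $u^r(\xi)$ to $1$. We still have $r^*\le q'$: requirement
(Q1) holds at this digit, and (Q2) involves only $q'$ and $s^r$.

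Apply Lemma~\ref{am} to the set $D\in M$ of all conditions which force
$n\in\dot Y$. It gives $\bar r\in D$ compatible with $r^*$. A common extension
of $\bar r$ and $r^*$ is stronger than $q'$ and forces
$n\in\dot Y\cap p_\xi$.
\end{proof}

\begin{lemma}\label{sym}
In $\rV_2[G]$, the real $t$ is not definable from parameters in $\rV_2$.
\end{lemma}
\begin{proof}
Suppose that $q$ forces $t$ to be the only real satisfying a formula
$\vartheta$ with parameters in $\rV_2$. Let $l=l^q$. For $i=0,1$, obtain $q_i$
from $q$ by appending $i$ to $t^q$, and appending $0$ to $s^q$ and to all the
strings $u^q(\xi)$. Then $q_0,q_1\le q$.

Below $q_0$ or $q_1$, requirements (Q1) and (Q2) concern only digits $n>l$.
Hence flipping the digit $t^r(l)$ is an isomorphism between
$\{r:r\le q_0\}$ and $\{r:r\le q_1\}$. It turns a generic filter containing
$q_0$ into a generic filter containing $q_1$. Both filters contain $q$ and
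give the same extension, but their reals $t$ differ. So $\vartheta$ has two
solutions in that extension, a contradiction.
\end{proof}

\section{The model}\label{mod}

\textbf{We now work in $\rV_2[G]$}, which is a mild extension of $\rV$.

Given reals $a',b'$ and $\xi<\omi^{\rL[b']}$, define
$y'_\xi=z'_\xi\oplus v'_\xi\oplus p'_\xi\in2^\om$ by letting $y'_\xi(m)=1$
iff $a'\cap d^{b'}_{\xi m}$ is finite. Let $\chi(t',a',b')$ say that the
following hold for every countable $\gamma\le\omi^{\rL[b']}$:
\begin{enumerate}
\item[(A)] $\langle z'_\xi\rangle_{\xi<\gamma}$ is a $b'$-chain;
\item[(B)] each $v'_\xi$, $\xi<\gamma$, codes an ordinal $f'(\xi)$, and no
limit ordinal $\da<\gamma$ closed under $f'$ has its colour, in this chain, in
$K(a')$;
\item[(C)] for each $\xi<\gamma$, $t'(n)=\prt\xi$ for all but finitely many
$n\in p'_\xi$.
\end{enumerate}
Being a countable initial segment of the canonical enumeration of
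$2^\om\cap\rL[b']$ is a $\Sigma_1$ property over $\mathrm{HC}$, uniformly in
$b'$. Given such a segment, (A)--(C) say that certain reals are codes, which
is $\ip1$, and that these reals and the sets they code satisfy $\Delta_1$
conditions. Thus $\chi$ is $\Pi_1$ over $\mathrm{HC}$ without parameters, that
is, $\ip2$.

\begin{lemma}\label{uniq}
$\theta(b')\land\chi(t',a',b')$ holds iff $b'=b$, $a'=a$ and
$t'\in[t]_{\Eo}$.
\end{lemma}
\begin{proof}
The implication from right to left follows from Lemmas~\ref{ch}(i), \ref{dec}
and \ref{only}.

Assume the left-hand side. Then $\omi^{\rL[b']}=\omi$ by
Theorem~\ref{theta}(ii), so (A) provides a $b'$-chain of length $\omi$. By
Lemma~\ref{ch}(ii), $b'=b$ and the colouring of this chain agrees with $c$ on
a club. The limit ordinals closed under $f'$ also form a club. Hence (B) shows
that $S_n$ is non-stationary for every $n\in K(a')$. Lemma~\ref{pres} gives
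$K(a')\sq K(a)$, so $a'=a$. Now $p'_\xi=p_\xi$ for all $\xi$, and
$t'\in[t]_{\Eo}$ by (C) and Lemma~\ref{only}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Fix a recursive bijection $\langle\cdot,\cdot\rangle:\om^2\to\om$. For reals
$t',a',b'$ define $x'=J(t',a',b')\in2^\om$ by
\[
x'(2n)=t'(n),\qquad x'(2\langle m,j\rangle+1)=(a'\oplus b')(m).
\]
The range of $J$ is $\varPi^0_1$, and the inverse of $J$ is recursive. Put
$x=J(t,a,b)$. Then $\rV[x]=\rV_2[G]$ by Lemma~\ref{dec}(iii).

By Lemma~\ref{uniq}, a real belongs to $[x]_{\Eo}$ iff one of its finite
modifications has the form $J(t',a',b')$ with
$\theta(b')\land\chi(t',a',b')$. The quantifier over finite modifications is a
number quantifier. So $[x]_{\Eo}$ is $\ip2$ if $(*)$ holds, and it is $\ip3$
in any case. If an element of $[x]_{\Eo}$ were definable from parameters in
$\rV$, then so would be $x$, and hence $t$. This contradicts Lemma~\ref{sym}.
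\end{proof}

\begin{remark}\label{card}
Suppose that $\omi=\omi^\rL$ and that all stationary subsets of $\omi$ in
$\rL$ are still stationary in $\rV$. This is so in every proper forcing
extension of $\rL$. Then no preparatory forcing is needed. Take $\rV_2=\rV$,
let $b$ be the zero real, and let $\theta(b')$ say that $b'$ is zero. Let
$\langle D_\al\rangle$ be the canonical $\diamondsuit$-sequence of $\rL$. Put
$c(\al)=n$ if $D_\al=\{n\}$ with $n<\om$, and $c(\al)=0$ otherwise. Let $\Phi$
state these definitions, which are carried out over $\rL_{\omi}$. The whole
forcing is now $\dQ$, which has size $\aleph_1$ and preserves $\omi$. So all
cardinals are preserved. For $\rV=\rL$ this gives another proof of the theorem
of \cite{kl}.
\end{remark}

\section{Exactness of the hypotheses}\label{conv}

\begin{proof}[Proof of Theorem~\ref{mt2}]
Under (a), Theorem~\ref{mt} gives a $\ip2$ $\Eo$ class which has no OD
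elements and is disjoint from $\rV$. This yields (b), (c) and (d). Clearly (b)
implies (c). It remains to refute (c) and (d) when $(*)$ fails.

Suppose that $\psi$ is a $\ip2$ formula and that, in a generic extension $W$
of $\rV$, the set $P=\{y:\exists w\,\psi(y,w)\}$ has a non-constructible
element. Since $W$ is generic over $\rL$, the following is true in $\rL$:
\begin{quote}
there is a poset $\mathbb P$ whose power set exists, and there are names
$\dot y,\dot w$ for reals, such that $\mathbb P$ forces
$\dot y\notin\rL\land\psi(\dot y,\dot w)$.
\end{quote}
Let $\varphi$ be the conjunction of this sentence with ``there is a largest
cardinal''. If $\la$ is a successor cardinal of $\rL$, then
$\rL_\la=H(\la)^\rL$ evaluates the forcing of projective statements correctly
for posets whose power set it contains. So $\la_\varphi$ exists, and the
witnesses $\mathbb P,\dot y,\dot w$ in $\rL_{\la_\varphi}$ are witnesses in
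$\rL$. By Lemma~\ref{star}, $\la_\varphi<\omi^\rV$. Thus $\mathbb P$ has only
countably many constructible subsets in $\rV$, and $\rV$ contains filters
$\mathbb P$-generic over $\rL$. By Shoenfield's theorem, each such filter
interprets $\dot y$ as an element of $P$.

In particular, $\exists y\,\exists w\,\psi$ holds in $\rV$. This refutes (d),
because a witness to a $\is3$ sentence false in $\rV$ cannot be constructible.

Further, no condition decides all digits of $\dot y$. So for each real
$y\in W$, the conditions which decide some digit of $\dot y$ differently from
$y$ are dense. Working in $W$, we can therefore build a filter
$\mathbb P$-generic over $\rL$ whose interpretation of $\dot y$ avoids any
given countable set. Hence $P$ is uncountable in $W$, which refutes (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt3}]
Suppose that every set of ordinals has a sharp. Then every real in every
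generic extension has a sharp. By the Martin--Solovay theorem (\cite{ms}; see
also \cite[\S15]{kan}), if all reals have sharps then each $\ip2(p)$ set is
the projection of an $\mathrm{OD}(p)$ tree on $\om\times\gamma$ for some
ordinal $\gamma$. If the set is non-empty, the leftmost branch of this tree
gives an $\mathrm{OD}(p)$ element.

Conversely, let a set of ordinals $B$ have no sharp. Collapse $\sup B$ to
$\om$, and let a real $p_0$ code $B$. Forcing does not add $B^\#$, so $p_0^\#$
does not exist. By the covering theorem for $\rL[p_0]$, we have
$\mu^+=(\mu^+)^{\rL[p_0]}$ for $\mu=\aleph_\om$. Collapse $\mu$ to $\om$, and
let a real $p$ code $p_0$ and $\mu$. Then $\omi=\omi^{\rL[p]}$, so $(*)$ holds
with $\rL[p]$ in place of $\rL$ and with $p$ as a parameter. The proof of
Theorem~\ref{mt} relativizes to $p$: construct from $p$ throughout, and let
all formulas mention $p$ and all models contain it. This gives a further
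generic extension with a $\ip2(p)$ $\Eo$ class none of whose elements is
$\mathrm{OD}(p)$.
\end{proof}

\end{document}
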